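\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,ytableau,xcolor,enumerate}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\definecolor{darkred}{rgb}{0.7,0,0}
\newcommand{\defn}[1]{{\color{darkred}\emph{#1}}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\cS}{\mathcal{S}}

\title[Tableau formulas for $K$--Stanley symmetric functions]{Tableau formulas for $K$--Stanley symmetric functions\\ in Types B, C and D}
\author{Claude}
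\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the conjecture of Arroyo, Hamaker, Hawkes and Pan that strict decomposition tableaux count the coefficients in the $GQ$ expansion of every Type C $K$--Stanley symmetric function.
By allowing the smallest entry of a row to be primed or doubled, we also obtain tableau formulas for the $GP$ expansions in Types B and D.
This answers a question of Marberg.
As consequences, we give combinatorial rules for skew $GP$ and $GQ$ functions, for the coproducts of $GP$ and $GQ$ functions, and for the product of two $GQ$ functions when one has trapezoid shape.
\end{abstract}

\maketitle

\section{Introduction}

Schubert classes in the $K$--theory of the maximal orthogonal and Lagrangian Grassmannians are represented by the symmetric functions $GP_\lambda$ and $GQ_\lambda$ of Ikeda and Naruse~\cite{IN}, where $\lambda$ is a strict partition.
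Products of $GP$'s are governed by a known rule~\cite{CTY}, and there is a Pieri rule for $GQ$'s~\cite{BR}.
Several further problems about these classes are instances of a single one: expand a $K$--Stanley symmetric function in the appropriate basis.
In this paper we solve that problem by counting tableaux.

\subsection{Expansions of $K$--Stanley symmetric functions}

In Type A, the Schur coefficients of a Stanley symmetric function count increasing tableaux~\cite{EG}, and the same holds in $K$--theory~\cite{BKSTY}.
For the Stanley symmetric functions of the other classical types~\cite{BH,FK}, the coefficients count tableaux with unimodal rows, by work of Kra\'skiewicz and Lam~\cite{Kr,Lam}.
Kirillov and Naruse~\cite{KN} defined the $K$--theoretic versions $G^B_w$, $G^C_w$ and $G^D_w$ and predicted that their expansions are positive.

Arroyo, Hamaker, Hawkes and Pan~\cite{AHHP} introduced \defn{strict decomposition tableaux}.
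Their main theorem is an insertion bijection, compatible with the $0$--Hecke product, from words to pairs consisting of such a tableau and a standard shifted set-valued tableau.
They conjectured that strict decomposition tableaux give the $GQ$ expansion of $G^C_w$~\cite[Conj.~1.3]{AHHP}.
Their bijection verifies this identity on squarefree monomials, and they showed that insertion cannot give the full identity in the usual way.
Since then, Arroyo~\cite{Ar} has proved the conjecture for the signed permutations that encode the Pieri rule.
Marberg~\cite{Ma} has proved positivity in all three types using transition equations.
His proof computes the coefficients recursively, and he poses the problem of finding a positive combinatorial formula in the style of~\cite{BKSTY}.

Definition~\ref{d:sdt} extends strict decomposition tableaux to Types B and D.
For $X\in\{B,C,D\}$, let $a^X_w(\lambda)$ be the number of Type $X$ strict decomposition tableaux of shape $\lambda$ whose reading word is a Hecke word for $w$.

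\begin{theorem}\label{t:main}
For every element $w$ of a Weyl group of Type C,
\[
G^C_w=\sum_{\lambda\ \mathrm{strict}}\beta^{|\lambda|-\ell(w)}\,a^C_w(\lambda)\,GQ_\lambda .
\]
For $X\in\{B,D\}$ and every element $w$ of a Weyl group of Type $X$,
\[
G^X_w=\sum_{\lambda\ \mathrm{strict}}\beta^{|\lambda|-\ell(w)}\,a^X_w(\lambda)\,GP_\lambda .
\]
\end{theorem}

The first identity is the conjecture of~\cite{AHHP}.
Its squarefree coefficients recover their enumeration of Hecke words, and it implies the conjectures on skew shapes and products in~\cite[\S6]{AHHP}.
The proof uses neither insertion nor transition equations, so it also gives a new proof of positivity.

We work in the $0$--Hecke algebra, following the approach of Fomin and Kirillov~\cite{FK} and of Fomin and Greene~\cite{FG}.
First we express the sum of all tableaux with $k$ rows as a constant term, in which the decreasing and increasing parts of a row carry separate variables $y_i$ and $x_i$.
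This step is a version of the reflection principle~\cite{GZ}, and the form of the constant term is modeled on the Bethe ansatz for exclusion processes (see~\cite{TW}).
We then show that symmetric functions of the $y_i$ may be replaced by the same functions of the $x_i$, up to terms with fewer rows.
This links the tableau sums to the generating function of the $G^X_w$.

\subsection*{Paper structure}
Section~\ref{s:background} fixes notation and recalls what we need from~\cite{KN}.
Section~\ref{s:tableaux} defines the tableaux and shows how to build them one value at a time.
We derive the constant term formula in Section~\ref{s:ct} and prove Theorem~\ref{t:main} in Section~\ref{s:proof}.
Applications appear in Section~\ref{s:applications}, and Section~\ref{s:final} describes what remains open.

\section{Background}\label{s:background}

\subsection{Weyl groups and Hecke words}

In Types B and C the simple generators are $s_0,s_1,s_2,\dots$, and $s_0s_1$ has order $4$.
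In Type D they are $s_0,s_{0'},s_1,s_2,\dots$, where $s_0$ and $s_{0'}$ commute and both $s_0s_1$ and $s_{0'}s_1$ have order $3$.
(In the Type D notation of~\cite{KN}, our $s_0,s_{0'},s_t$ are $s_{\hat1},s_1,s_{t+1}$.)
In all types $s_ts_{t+1}$ has order $3$ for $t\ge1$, and the remaining pairs commute.
The letters $t$ and $t'$ have \defn{value} $t$, and we put $s_{t'}=s_t$ for $t\geq 1$.
A word $z_1\cdots z_m$ is a \defn{Hecke word} for $w$ if $w=s_{z_1}\circ\dots\circ s_{z_m}$ in the $0$--Hecke monoid.

An element is \defn{Grassmannian} if it has no right descent other than $s_0$.
These are the elements $w_\lambda$, for $\lambda=(\lambda_1>\dots>\lambda_k>0)$, with reduced word
\[
(\lambda_k-1,\dots,1,0)\cdots(\lambda_2-1,\dots,1,0)(\lambda_1-1,\dots,1,0).
\]
In Type D the zeros are $0,0',0,\dots$ from right to left.
Every suffix of a Hecke word for a Grassmannian element has Grassmannian product.
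We use the following standard facts.
\begin{itemize}
\item If $1$ is not a part of $\nu$, exactly one letter $z$ of value $0$ makes $s_z\circ w_\nu$ Grassmannian. It adds the part $1$ to $\nu$.
\item Suppose $t\ge1$ and $t+1$ is not a part of $\nu$. Then $s_t\circ w_\nu$ is Grassmannian only if $t$ is a part of $\nu$, in which case that part increases by one.
\end{itemize}

\subsection{$K$--Stanley symmetric functions}

Fix a type $X$ and an integer $n\ge1$, and let $\Bbbk=\mathbb{Q}(\beta)$.
Let $H$ be the $\Bbbk$--algebra with a generator $u_z$ for each simple generator $s_z$ of value at most $n$, subject to the Coxeter braid relations and $u_z^2=\beta u_z$.
It has a finite basis $\{u_w\}$, and a Hecke word of length $m$ for $w$ has product $\beta^{m-\ell(w)}u_w$.
We often identify a word with its product in $H$.

Put $x\oplus y=x+y+\beta xy$, $\bar x=-x/(1+\beta x)$ and $h_z(x)=1+xu_z$.
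Then $h_z(x)h_z(y)=h_z(x\oplus y)$ and $x\oplus y=(1+\beta x)(y-\bar x)$.
For $1\le t\le n+1$ define
\[
L_t(y)=h_n(y)\cdots h_t(y),\qquad R_t(x)=h_t(x)\cdots h_n(x),
\]
so that $L_{n+1}=R_{n+1}=1$.
For fixed $t$, all of the elements $L_t(y)$ and $R_t(x)$ commute with one another~\cite[Lemmas~2 and~3]{KN}.
Hence, for $t\le n$,
\begin{gather}
R_t(x)L_t(y)=L_{t+1}(y)\,h_t(x\oplus y)\,R_{t+1}(x),\label{eq:swap}\\
R_t(x)L_t(y)-R_{t+1}(x)L_{t+1}(y)=(x\oplus y)\,L_{t+1}(y)\,u_t\,R_{t+1}(x).\label{eq:diff}
\end{gather}
We also have
\begin{equation}\label{eq:absorb}
L_t(y)u_t=(1+\beta y)L_{t+1}(y)u_t,\qquad u_tR_t(x)=(1+\beta x)u_tR_{t+1}(x).
\end{equation}

Define $e(x)$, $N(x)$ and $B(x)$ by the table
\[
\begin{array}{c|ccc}
X& e(x)&N(x)&B(x)\\ \hline
B&2+\beta x&u_0&h_0(x)\\
C&1&u_0&h_0(x)^2\\
D&2+\beta x&u_0+u_{0'}+xu_0u_{0'}&h_0(x)h_{0'}(x)
\end{array}
\]
and put $V(x)=N(x)/e(x)$. In each type $B(x)=1+(x\oplus x)V(x)$.
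The elements $F(x)=L_1(x)B(x)R_1(x)$ commute for different $x$~\cite[Lemma~3]{KN}.
The \defn{$K$--Stanley symmetric functions} are defined by
\[
F(x_k)\cdots F(x_1)=\sum_w G^X_w(x_1,\dots,x_k)\,u_w ,
\]
and they do not depend on $n$.
The only property of $GP$ and $GQ$ that we need is~\cite[Lemma~7(2)]{KN}:
\begin{equation}\label{eq:grass}
G^C_{w_\lambda}=GQ_\lambda,\qquad G^B_{w_\lambda}=GP_\lambda,\qquad G^D_{w_\lambda}=GP_\lambda .
\end{equation}

\section{Strict Decomposition Tableaux}\label{s:tableaux}

\subsection{Definition and basic properties}

A \defn{row} consists of a strictly decreasing sequence of \defn{left letters}, then a \defn{dip} of some value $d\geq0$, then a strictly increasing sequence of \defn{right letters}.
Left and right letters are unprimed and larger than $d$, and either sequence may be empty.
In Type C the dip is the letter $d$.
In Type D it has one of three \defn{styles}: the unprimed letter $d$, the primed letter $d'$, or the \defn{double} dip $d\,d'$, which occupies two cells.
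Type B is the same as Type D, except that the letter $0'$ is not available.

Consider rows $T_1,\dots,T_k$.
Let $d_i$ be the value of the dip of $T_i$ and $\kappa_i$ its number of left letters.
Let $\epsilon_i$ be $1$ if the dip is double and $0$ otherwise.
For $t\ge0$ put
\[
\alpha_i(t)=\#\{\text{left letters}\ge t\text{ in }T_i\},\qquad
\omega_i(t)=\kappa_i+\epsilon_i+\#\{\text{right letters}<t\text{ in }T_i\},
\]
and let $p_i(t)=\alpha_i(t)-\alpha_{i+1}(t)$ and $q_i(t)=\omega_i(t)-\omega_{i+1}(t)$.

\begin{definition}\label{d:sdt}
Let $\lambda$ be a strict partition with $k$ parts.
A Type $X$ \defn{strict decomposition tableau} of shape $\lambda$ is a sequence $T$ of Type $X$ rows $T_1,\dots,T_k$ of lengths $\lambda_1,\dots,\lambda_k$ such that for all $i<k$:
\begin{enumerate}[(T1)]
\item if $T_{i+1}$ contains a letter of value $t$, then $p_i(t+1)\ge1$;
\item if $t$ is a left letter of $T_i$ or a right letter of $T_{i+1}$, then $q_i(t)\ge1$, and moreover $q_i(t)\ge2$ if $t\le d_i$;
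\item if $d_{i+1}\le d_i$, then $q_i(0)\ge1$.
\end{enumerate}
Its \defn{reading word} is $\rho(T)=T_k\cdots T_1$.
\end{definition}

By (T1), every value in $T_{i+1}$ is smaller than the first letter of $T_i$.
So there are finitely many tableaux with values at most $n$.
Let $S_\lambda\in H$ be the sum of the reading words of those of shape $\lambda$, so that
\[
S_\lambda=\sum_w\beta^{|\lambda|-\ell(w)}a^X_w(\lambda)\,u_w,\qquad S_\varnothing=1.
\]
Let $\cS\subseteq H$ be the $\Bbbk$--span of the $S_\lambda$.

\begin{example}
In Type B, the tableaux for $w=s_1s_0s_2s_1$ are
\[
\begin{ytableau}2&0&1\\ \none&1\end{ytableau}\,,\qquad
\begin{ytableau}2&0&1\\ \none&1'\end{ytableau}\,,\qquad
\begin{ytableau}2&0&1\\ \none&1&1'\end{ytableau}\,.
\]
Only the first is of Type C.
Thus $G^B_w=2GP_{(3,1)}+\beta GP_{(3,2)}$ and $G^C_w=GQ_{(3,1)}$.
\end{example}

\begin{proposition}\label{p:same}
In Type C, Definition~\ref{d:sdt} agrees with~\cite[Def.~4.3]{AHHP}.
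\end{proposition}

\begin{proof}
Let $a_1<\dots<a_{\lambda_i}$ be $T_i$ with its left letters negated.
Let $b_1<\dots<b_{\lambda_{i+1}}$ be $T_{i+1}$ with its left letters and dip negated.
The definition in~\cite{AHHP} requires all entries of $T_{i+1}$ to be smaller than the first entry of $T_i$, and requires for $1\le m\le\lambda_{i+1}$ that
\begin{equation}\label{eq:witness}
\{\pm a_1,\dots,\pm a_m,\pm b_{m+1},\dots,\pm b_{\lambda_{i+1}}\}\cap(b_m,a_{m+1}]=\varnothing .
\end{equation}
Put $b_0=-\infty$.
If $T_i$ has a left letter, the first requirement is the case $m=0$ of~\eqref{eq:witness}.
If it has none, then the case $m=0$ fails, and the first requirement makes the case $m=1$ fail.
So their definition amounts to~\eqref{eq:witness} for $0\le m\le\lambda_{i+1}$.

Let $I(v)$ and $J(v)$ count the $a_j$ and the $b_j$, respectively, that are less than $v$.
Then $v\in(b_m,a_{m+1}]$ if and only if $I(v)\le m\le J(v)$.
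If $t$ occurs in $T_{i+1}$, it does so after position $J(-t)$, and $I(-t)-J(-t)=p_i(t+1)$.
Hence~\eqref{eq:witness} implies (T1).
For $t>0$, the difference $I(t)-J(t)$ is $q_i(t)-1$ if $t\le d_i$ and $q_i(t)$ otherwise.
A left letter $t$ of $T_i$ has position at most $I(t)$, and a right letter $t$ of $T_{i+1}$ has position $J(t)+1$.
Hence~\eqref{eq:witness} implies (T2).

Conversely, (T1) and (T2) give $J(b_j)<I(b_j)$ for every $j$, so $J\le I$ everywhere.
An element $v$ of the intersection in~\eqref{eq:witness} therefore has $I(v)=m=J(v)$.
If $v\le0$, then $|v|$ must occur in $T_{i+1}$, contradicting (T1).
If $v>0$, it must be a left letter of $T_i$ or a right letter of $T_{i+1}$, contradicting (T2).
Finally, (T1) at $t=d_{i+1}$ gives $\kappa_i>\kappa_{i+1}$, so (T3) is automatic in Type C.
\end{proof}

\begin{remark}
To match this definition, configuration (iii) in~\cite[Lemma~4.4]{AHHP} must also allow $z$ to be the dip of its row.
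For example, the tableau with rows $312$ and $01$ fails~\eqref{eq:witness}, but avoids the five configurations as printed.
We do not use that lemma.
\end{remark}

\begin{lemma}\label{l:grass}
For strict partitions $\lambda$ and $\mu$, we have $a^X_{w_\mu}(\lambda)=\delta_{\lambda\mu}$.
\end{lemma}

\begin{proof}
Suppose $T$ has shape $\lambda$ and Grassmannian product, and read $\rho(T)$ from right to left.
Assume inductively that $T_{i-1}\cdots T_1$ is the reduced word of $w_{(\lambda_1,\dots,\lambda_{i-1})}$ from Section~\ref{s:background}.
If $i>1$, the values in $T_i$ are at most $\lambda_{i-1}-2$.
By the facts in Section~\ref{s:background}, the last letter of $T_i$ is then the unique permitted letter of value $0$.
The dip is not double, because $s_0$ and $s_{0'}$ commute and only one of them is permitted.
The same facts force the remaining letters of $T_i$ to be $1,2,\dots,\lambda_i-1$ from right to left.
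The resulting filling has product $w_\lambda$ and satisfies (T1)--(T3).
\end{proof}

\subsection{Growing a tableau}

We now build tableaux with $k$ rows from the dips outward.
A \defn{$0$--state} consists of integers $\kappa_1>\dots>\kappa_k\ge0$, a style for each row (always unprimed in Type C), and empty words $U_1,\dots,U_k$.
A row is \defn{dormant} if its word is empty and \defn{awake} otherwise.
For $0\le t\le n$, a \defn{$(t+1)$--state} is obtained from a $t$--state by a \defn{move}, which adds letters of value $t$ as follows.
A dormant row may \defn{wake} by receiving the dip of value $t$ in its style, if that dip is available.
An awake row $i$ receives $l_i\in\{0,1\}$ copies of $t$ on the left and $r_i\in\{0,1\}$ copies on the right.
We put $l_i=r_i=0$ for dormant rows.

Let $\epsilon_i$ be $1$ if row $i$ has the double style and $0$ otherwise. Define
\[
\alpha_i=\kappa_i-\#\{\text{left letters of }U_i\},\qquad
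\omega_i=\kappa_i+\epsilon_i+\#\{\text{right letters of }U_i\},
\]
and let $p_i=\alpha_i-\alpha_{i+1}$ and $q_i=\omega_i-\omega_{i+1}$.
A move adds $l_{i+1}-l_i$ to $p_i$ and adds $r_i-r_{i+1}$ to $q_i$.
Moves must obey the following rules for each $i<k$, where the middle columns describe the state before the move.
\[
\begin{array}{c|ccc|l}
&\text{row }i&\text{row }i+1&&\text{forbidden}\\ \hline
\text{(G1)}&\text{awake}&\text{awake}&p_i=0& l_i=1\text{ or }r_{i+1}>l_{i+1}\\
\text{(G2)}&\text{awake}&\text{awake}&p_i=1& (l_i,r_{i+1},l_{i+1})=(1,1,0)\\
\text{(G3)}&\text{awake}&\text{dormant}&p_i=1& l_i=1\\
\text{(G4)}&\text{awake}&\text{awake}&q_i=0& l_i=1\text{ or }r_{i+1}=1\\
\text{(G5)}&\text{dormant}&\text{awake}&q_i=1& r_{i+1}=1\\
\text{(G6)}&\text{dormant}&\text{dormant}&q_i=0& \text{row }i+1\text{ wakes}
\end{array}
\]
Each $(t+1)$--state comes from a unique $t$--state.

\begin{lemma}\label{l:states}
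Every $t$--state has the following properties for $i<k$.
\begin{enumerate}[(a)]
\item The integers $p_i$ and $q_i$ are nonnegative and not both zero.
\item If $p_i=0$, then rows $i$ and $i+1$ are awake and $U_{i+1}$ has no letter of value $t-1$.
\item If row $i+1$ is dormant, then $q_i\ge p_i-1$. If row $i+1$ is awake and row $i$ is dormant, then $q_i\ge1$.
\item If both rows are awake, $q_i=0$ and $t\le n$, then $U_{i+1}u_tU_i\in Hu_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
We induct on $t$.
If row $i+1$ is dormant, then $q_i\ge\kappa_i-\kappa_{i+1}-1\ge p_i-1$.
The rest of (c) follows from (G5) and (G6).

A move from $p_i=1$ to $p_i=0$ has $l_i=1$ and $l_{i+1}=0$.
Row $i+1$ was then awake by (G3), and $r_{i+1}=0$ by (G2).
By (G1), a move from $p_i=0$ either makes $p_i=1$, or keeps $p_i=0$ and adds nothing to row $i+1$.
This proves $p_i\ge0$ and (b).

Next, a move from $q_i=0$ has $l_i=r_{i+1}=0$.
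This is (G4) if both rows are awake, and otherwise it follows from (b), (c) and (G3).
Hence $q_i\ge0$.
A move ending at $p_i=q_i=0$ has $r_{i+1}=0$, so it starts from $q_i=0$.
Then $l_i=0$, so it also starts from $p_i=0$, which is impossible by induction.
This proves (a).

For (d), if $U_i$ has no letter of value $t-1$, it commutes with $u_t$.
Otherwise consider the last move.
It did not wake row $i$, since by (c), (G5) and (G6) that would leave $q_i\ge1$.
It had $r_i=0$, since otherwise it started from $q_i=0$ with $r_{i+1}=1$.
So $l_i=1$, the move started from $q_i\ge1$, and therefore $r_{i+1}=1$.
Thus $t\geq2$, $U_{i+1}=U'u_{t-1}$ and $U_i=u_{t-1}U''$, where $U''$ commutes with $u_t$.
The braid relation gives $U_{i+1}u_tU_i=U'u_tu_{t-1}U''u_t$.
\end{proof}

\begin{lemma}\label{l:grow}
The $(n+1)$--states with $\alpha=0$ and row $1$ awake are the strict decomposition tableaux with $k$ rows and values at most $n$.
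The shape is given by $\lambda_i=\omega_i+1$.
\end{lemma}

\begin{proof}
In such a state all rows are awake and $\omega$ is strictly decreasing, by Lemma~\ref{l:states}(a,b).
The $t$--state preceding it has $p_i=p_i(t)$ and $q_i=q_i(t)$.
Condition (T1) follows from Lemma~\ref{l:states}(a,b), and (T3) follows from (G6).
Condition (T2) follows from (G5) and Lemma~\ref{l:states}(c), together with the fact that a move from $q_i=0$ has $l_i=r_{i+1}=0$.

Conversely, let $T$ be a tableau.
Since $p_i(n+1)=0$, downward induction using (T1) gives $p_i(t)\ge0$ for all $t$, and $p_i(t)\ge1$ for $t\le d_{i+1}+1$.
So $\kappa$ is strictly decreasing.
These inequalities and (T1) give (G1)--(G3), while (T2) gives (G4) and (G5), and (T3) gives (G6).
\end{proof}

\section{A Constant Term Formula}\label{s:ct}

Fix $k\ge1$, and let $\bx=(x_1,\dots,x_k)$ and $\by=(y_1,\dots,y_k)$.
We work with power series in $\bx$ whose coefficients lie in $H\otimes\Bbbk[[\by]][y_1^{-1},\dots,y_k^{-1}]$.
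In this ring each $x_i\oplus y_j$ is invertible, and we may permute the $x$'s and the $y$'s separately.
Write $\Alt_\bx$ and $\Alt_\by$ for the signed sums over these permutations, and $\CT_\by$ for the constant term in $\by$.
Put
\[
\langle f\rangle=\Alt_\bx\CT_\by f\in H[[\bx]].
\]
A \defn{test series} is an element $g\in\Bbbk[[\bx,\by]]$ that is symmetric in $\bx$ and alternating in $\by$.
For a test series $g$,
\begin{equation}\label{eq:vanish}
\langle gf\rangle=0\quad\text{if $f$ is symmetric in $x_i,x_{i+1}$ or in $y_i,y_{i+1}$.}
\end{equation}
Our basic example is
\[
g_0=\prod_{j<i}\frac{y_j-y_i}{(1+\beta y_j)(1+\beta y_i)}.
\]

We separate the two halves of $F(x)$ by setting
\[
K(y,x)=1+(x\oplus y)V(x),\qquad F(y,x)=L_1(y)K(y,x)R_1(x).
\]
Then $F(x,x)=F(x)$ and $F(\bar x,x)=1$.
Define
\[
\theta(x,y)=\frac{(1+\beta x)(1+\beta y)}{x\oplus y},\qquad
\Omega_k=\prod_{i>j}\theta(x_i,y_j),\qquad
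\Sigma_k=\sum_{\kappa_1>\dots>\kappa_k\ge0}\bx^\kappa\by^{-\kappa}.
\]
Note that $\Omega_k/\theta(x_{i+1},y_i)$ is symmetric both in $x_i,x_{i+1}$ and in $y_i,y_{i+1}$.
For a test series $g$, let
\[
P_k(g)=\Bigl\langle g\,\Omega_k\,\Sigma_k\prod_{i=k}^{1}\frac{e(x_i)F(y_i,x_i)}{x_i\oplus y_i}\Bigr\rangle ,
\]
where the factor with $i=k$ is leftmost.

\begin{theorem}\label{t:ct}
There is a series $c\in\Bbbk[[\bx]]$ such that
\[
P_k(g_0)=\sum_{\ell(\lambda)=k}S_\lambda\,\Alt_\bx\bigl(c\,x_1^{\lambda_1-1}\cdots x_k^{\lambda_k-1}\bigr).
\]
In particular, $P_k(g_0)\in\cS[[\bx]]$.
\end{theorem}

To prove this, we pass from one side to the other through the states.
For a dormant row, interpret $U_i\in H$ as $\beta^{\epsilon_i}$.
Waking at a value $t\ge1$ then multiplies $U_i$ by $u_t$.
For $1\le t\le n+1$, the \defn{weight} of a $t$--state $U$ is
\[
\wt(U)=\Bigl\langle g_0\,\Omega_k\,\gamma\,\bx^\omega\by^{-\alpha}\prod_{i\text{ dormant}}\frac1{x_i\oplus y_i}\ \prod_{i=k}^1L_t(y_i)U_iR_t(x_i)\Bigr\rangle,
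\qquad
\gamma=\prod_{i:\,p_i=0}(1+\beta x_{i+1}).
\]

\begin{lemma}\label{l:step}
For $1\le t\le n$, the weight of a $t$--state is the sum of the weights of the $(t+1)$--states obtained from it.
\end{lemma}

\begin{proof}
Write $u=u_t$.
Every $U_i$ commutes with $L_{t+1}$ and $R_{t+1}$.
By Lemma~\ref{l:states}(b), if $p_i=0$, then $U_{i+1}$ also commutes with $u$.

\smallskip\noindent\textbf{Step 1: stuck states.}
Call a state \defn{stuck} if, for some $i$, rows $i-1,i,i+1$ are awake and $p_{i-1}=q_i=0$.
We claim that a stuck state has weight zero.
Since $U_i$ commutes with $L_t$ and $R_t$, the product of the rows is symmetric in $x_i,x_{i+1}$ and in $y_{i-1},y_i$.
So are $\bx^\omega\by^{-\alpha}$ and $\Omega_k\,\theta(x_i,y_i)$.
By Lemma~\ref{l:states}(a), $\gamma$ contains the factor $1+\beta x_i$ but not $1+\beta x_{i+1}$.
The only factor lacking these two symmetries is therefore
\[
(1+\beta x_i)/\theta(x_i,y_i)=x_i-\bar y_i ,
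\]
and~\eqref{eq:vanish} kills each of its two terms.
By (G1) and (G4), any move from a stuck state gives a stuck state.
So the lemma holds for stuck states, and we now assume that our state is not stuck.

\smallskip\noindent\textbf{Step 2: removing forbidden moves.}
In the weight, expand the awake and dormant rows by
\begin{align*}
L_t(y_i)U_iR_t(x_i)&=\sum_{l_i,r_i\in\{0,1\}}y_i^{l_i}x_i^{r_i}\,L_{t+1}(y_i)\,u^{l_i}U_iu^{r_i}\,R_{t+1}(x_i),\\
\frac{L_t(y_i)R_t(x_i)}{x_i\oplus y_i}&=L_{t+1}(y_i)\Bigl(\frac1{x_i\oplus y_i}+u\Bigr)R_{t+1}(x_i).
\end{align*}
This gives one term for each move, including the forbidden ones.
Each term has the form of the weight of the result of the move, except that it carries the old factor $\gamma$.

We give four cancellations, each involving two rows $i$ and $i+1$.
In each case we sum a set of unwanted terms over one \emph{auxiliary choice}, holding all other choices fixed, and apply~\eqref{eq:vanish}.
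Abbreviate $(x,y)=(x_i,y_i)$ and $(x',y')=(x_{i+1},y_{i+1})$, and let
\[
\Delta=R_t(x')L_t(y)-R_{t+1}(x')L_{t+1}(y).
\]
This is the sum of the terms of $R_t(x')L_t(y)$ with $(l_i,r_{i+1})\ne(0,0)$.
The displayed identities below follow from~\eqref{eq:diff} and~\eqref{eq:absorb}.

\emph{Case 1: both rows are awake and $p_i=0$.}
The unwanted terms have $(l_i,r_{i+1})\ne(0,0)$, and the auxiliary choice is $l_{i+1}$.
Their sum contains the factor
\[
\theta(x',y)\,L_t(y')U_{i+1}\,\Delta=(1+\beta x')\,L_t(y')L_t(y)\,u\,U_{i+1}R_{t+1}(x').
\]
This and $\by^{-\alpha}$ are symmetric in $y,y'$, so the sum vanishes.

\emph{Case 2: the situation of \textup{(G3)}.}
The unwanted terms have $l_i=1$, and the auxiliary choice is whether row $i+1$ wakes.
Here
\[
\theta(x',y)\,\frac{L_t(y')R_t(x')}{x'\oplus y'}\,L_{t+1}(y)u=\frac{(1+\beta x')\,R_t(x')L_t(y')L_t(y)\,u}{(x'\oplus y)(x'\oplus y')}.
\]
This and $y\,\by^{-\alpha}$ are symmetric in $y,y'$.

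\emph{Case 3: the situation of \textup{(G4)}.}
The unwanted terms have $(l_i,r_{i+1})\ne(0,0)$, and the auxiliary choice is $r_i$.
By Lemma~\ref{l:states}(d),
\[
\theta(x',y)\,U_{i+1}\,\Delta\,U_iR_t(x)=(1+\beta y)\,L_{t+1}(y)\,U_{i+1}uU_i\,R_t(x')R_t(x).
\]
This and $\bx^\omega$ are symmetric in $x,x'$.
The factor $\gamma$ involves neither variable, because $p_i\ne0$ and the state is not stuck.

\emph{Case 4: the situation of \textup{(G5)} or \textup{(G6)}.}
The unwanted terms are those forbidden by that rule, and the auxiliary choice is whether row $i$ wakes.
In both situations row $i+1$ ends with a new $u$, and
\begin{equation}\label{eq:case4}
\theta(x',y)\,uR_{t+1}(x')\,\frac{L_t(y)R_t(x)}{x\oplus y}=\frac{(1+\beta y)\,u\,R_t(x')R_t(x)L_t(y)}{(x'\oplus y)(x\oplus y)}.
\end{equation}
This is symmetric in $x,x'$.
So is the accompanying monomial, which is $x'\bx^\omega$ for (G5) and $\bx^\omega$ for (G6).
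As row $i$ is dormant, $\gamma$ involves neither variable.

Each $i$ falls under at most one case, and the unwanted terms for different $i$ are defined by disjoint sets of choices.
Remove the unwanted terms in Cases 1 and 2 in increasing order of $i$, and then those in Cases 3 and 4 in decreasing order of $i$.
We must check that each auxiliary choice is still unrestricted when it is used.
In Cases 1 and 2 it can be restricted only by the index $i+1$, which is treated later.
In Cases 3 and 4 it can be restricted only by the index $i-1$.
That index is treated later unless it falls under Case 1 or 2.
Case 2 at $i-1$ restricts only $l_{i-1}$.
Case 1 at $i-1$ would make row $i$ awake, putting $i$ in Case 3 and making the state stuck.

\smallskip\noindent\textbf{Step 3: updating $\gamma$.}
The remaining moves obey (G3)--(G6), and have $l_i=r_{i+1}=0$ whenever $p_i=0$.
Suppose $p_i=0$ and $l_{i+1}=1$.
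Then
\[
(1+\beta x')\,uU_{i+1}=uU_{i+1}h_t(x').
\]
So we may delete the factor $1+\beta x'$ from $\gamma$ and let $r_{i+1}$ be arbitrary.
This gives exactly (G1).

Suppose instead that both rows are awake, $p_i=1$, $l_i=1$ and $l_{i+1}=0$, so that the new $p_i$ is $0$.
Then $r_{i+1}$ is unrestricted.
We claim that the sum over $r_{i+1}$ equals the term with $r_{i+1}=0$ multiplied by $1+\beta x'$.
By~\eqref{eq:swap} and~\eqref{eq:absorb}, the difference contains the factor
\begin{multline*}
\theta(x',y)\,L_{t+1}(y')U_{i+1}\bigl(R_t(x')-(1+\beta x')R_{t+1}(x')\bigr)L_{t+1}(y)u\\
=(1+\beta x')\,L_{t+1}(y')L_{t+1}(y)\,U_{i+1}(u-\beta)R_{t+1}(x')\,u .
\end{multline*}
This and $y\,\by^{-\alpha}$ are symmetric in $y,y'$, which proves the claim.
Applying it to each such $i$ imposes (G2) and supplies the new factors of $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ct}]
We have
\[
\frac{e(x)F(y,x)}{x\oplus y}=L_1(y)\Bigl(\frac{e(x)}{x\oplus y}+N(x)\Bigr)R_1(x).
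\]
The monomials of $e(x)$ list the styles of a dormant row, with $2$ accounting for the two single styles.
The terms of $N(x)$ list the dips of value $0$.
So in Types B and C, $P_k(g_0)$ is the total weight of the $1$--states.

In Type D there are also terms that violate (G6).
In such a term row $i+1$ wakes with the dip $0\,0'$, and row $i$ has a single style, corresponding to some $z\in\{0,0'\}$.
The waking of a row with a single style is never forbidden by (G6).
Summing over this choice gives the factor $L_1(y_i)h_z(x_i\oplus y_i)R_1(x_i)/(x_i\oplus y_i)$.
The generators $u_z,u_1,\dots,u_n$ satisfy the Type A relations, so~\eqref{eq:case4} applies with $t=0$ and $u=u_z$.
These terms therefore cancel, one $i$ at a time.

By Lemma~\ref{l:step}, $P_k(g_0)$ is now the total weight of the $(n+1)$--states.
Each such weight is a multiple of $U_k\cdots U_1$, obtained from the coefficient of $\by^\alpha$ in
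\[
\prod_{j<i}\frac{(y_j-y_i)(1+\beta x_i)}{(1+\beta y_i)(x_i\oplus y_j)}\ \prod_{i\text{ dormant}}\frac1{x_i\oplus y_i}.
\]
Suppose this coefficient is nonzero.
If row $k$ is awake, the series has no negative powers of $y_k$, and otherwise $\alpha_k=\kappa_k$.
Either way $\alpha_k\ge0$.
The series has no positive powers of $y_1$, and has only negative powers of $y_1$ if row $1$ is dormant.
Since $\alpha$ is weakly decreasing, $\alpha=0$ and row $1$ is awake.
By Lemma~\ref{l:grow}, the theorem follows with $c=\prod_{i\ge2}(1+\beta x_i)\cdot\CT_\by(g_0\Omega_k)$.
\end{proof}

\section{Proof of the Expansion}\label{s:proof}

\subsection{A two-row identity}

The following lemma is where the relations between $u_1$ and the generators of value $0$ enter.

\begin{lemma}\label{l:two}
With two variables in each set,
\[
\Alt_\bx\Alt_\by\Bigl[(x_1-y_2)(x_1\oplus y_2)(1+\beta x_2)(1+\beta y_1)\,F(y_2,x_2)F(y_1,x_1)\Bigr]=0 .
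\]
\end{lemma}

\begin{proof}
Write $u=u_1$, $h=h_1$, $X_i=1+\beta x_i$ and $V_i=V(x_i)$.
By~\eqref{eq:swap},
\[
F(y_2,x_2)F(y_1,x_1)=\bigl[L_1(y_2)L_1(y_1)h(\bar y_1\oplus\bar y_2)\bigr]\,M\,\bigl[h(\bar x_1\oplus\bar x_2)R_1(x_2)R_1(x_1)\bigr],
\]
where
\[
M=h(y_2)\,K(y_2,x_2)\,h(x_2\oplus y_1)\,K(y_1,x_1)\,h(x_1).
\]
The bracketed factors are symmetric.
So it suffices to show that
\[
\Psi=\Alt_\bx\Alt_\by\bigl[(x_1-y_2)(x_1\oplus y_2)X_2(1+\beta y_1)M\bigr]
\]
is zero.
We regard $\Psi$ as a polynomial in $y_1,y_2$ over $H\otimes\Bbbk(x_1,x_2)$ and argue by interpolation.

We first record two identities:
\begin{equation}\label{eq:resolvent}
X_1V_1K(\bar x_1,x_2)=X_2V_2,\qquad K(x_1,x_1)K(\bar x_1,x_2)=K(x_1,x_2).
\end{equation}
The first says $X_1V_1-X_2V_2=(x_1-x_2)V_1V_2$.
The generators of value $0$ generate a commutative semisimple algebra, on whose characters $V(x)$ takes the values $0$, $\beta$ or $\beta/(2+\beta x)$.
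Each of these satisfies the identity.
The second identity follows from the first by expanding $K(x_1,x_1)=1+(x_1\oplus x_1)V_1$.

\smallskip\noindent\textbf{Step 1: $\Psi$ has degree at most $3$ in each $y_j$.}
The expression being alternated has degree at most $3$ in $y_1$ and at most $4$ in $y_2$.
Hence the coefficient of $y_2^4$ in $\Psi$ is $-X_1X_2(1+\beta y_1)\Alt_\bx Z(y_1)$, where
\[
Z(y)=X_2\,uV_2\,h(x_2\oplus y)K(y,x_1)h(x_1).
\]
The polynomial $\Alt_\bx Z(y)$ has degree at most $2$.
At $y=\bar x_1$ it equals
\[
X_2uV_2h(x_2)-X_1uV_1K(\bar x_1,x_2)h(x_2),
\]
which is zero by~\eqref{eq:resolvent}.
By symmetry it also vanishes at $y=\bar x_2$.
Its coefficient of $y^2$ is a scalar multiple of $\Alt_\bx[X_2\,uN(x_2)uN(x_1)h(x_1)]$.
In Types B and C, the braid relation of length four gives
\[
uN(x_2)uN(x_1)h(x_1)=X_1\,uu_0uu_0 .
\]
In Type D, put $a=u_0$ and $b=u_{0'}$.
Using $aua=uau$, $bub=ubu$ and $ab=ba$, we find
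\begin{multline*}
uN(x_2)uN(x_1)h(x_1)=X_1\bigl[\beta(uau+ubu)+uaub+ubua\\
+(x_1+x_2)(uaubu+ubuau)+x_1x_2\,uabuab\bigr].
\end{multline*}
In every type, multiplying by $X_2$ gives a symmetric expression.
Thus $\Alt_\bx Z=0$, and the bound on the degree in $y_1$ follows by antisymmetry.

\smallskip\noindent\textbf{Step 2: $\Psi$ vanishes when $y_1,y_2\in\{x_1,\bar x_1,x_2,\bar x_2\}$.}
Up to a symmetric factor that is nonzero at these points, the scalar multiplying $M$ is $\varphi(x_1)-\varphi(y_2)$, where
\[
\varphi(x)=x^2/(1+\beta x)=\varphi(\bar x).
\]
Since $\Psi$ is alternating in both sets of variables, there are two cases to check.

Suppose $y_1\in\{x_1,\bar x_1\}$ and $y_2\in\{x_2,\bar x_2\}$.
The two terms in which only one set of variables is swapped vanish.
The other two cancel if $M$ is unchanged when both sets are swapped.
For $(y_1,y_2)=(x_1,x_2)$, this is the commutativity of $F(x_1)$ and $F(x_2)$ for $n=1$.
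For $y_2=\bar x_2$, both versions of $M$ equal $h(y_1)K(y_1,x_1)h(x_1)$, and the case $y_1=\bar x_1$ is symmetric.

Suppose $(y_1,y_2)=(x_1,\bar x_1)$.
The terms in which the $x$'s are not swapped vanish.
The other two are opposite scalar multiples of $h(x_1)K(x_1,x_2)h(x_2)$ and $h(x_1)K(x_1,x_1)K(\bar x_1,x_2)h(x_2)$.
They cancel by~\eqref{eq:resolvent}.

A polynomial of degree at most $3$ in each variable that vanishes on a $4\times4$ grid is zero.
\end{proof}

\subsection{Changing the test series}

\begin{proposition}\label{p:test}
For all $k\geq1$ and every test series $g$, we have $P_k(g)\in\cS[[\bx]]$.
\end{proposition}

\begin{proof}
We induct on $k$, with $P_0(g)=g\,S_\varnothing$.
The main claim is that, coefficientwise in an indeterminate $z$,
\begin{equation}\label{eq:eigen}
P_k\Bigl(g\prod_i(1+zy_i)-g\prod_i(1+zx_i)\Bigr)\in\cS[[\bx]].
\end{equation}
Write
\[
\prod_i(1+zy_i)-\prod_i(1+zx_i)=z\sum_i(y_i-x_i)\pi_i,\qquad
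\pi_i=\prod_{j<i}(1+zx_j)\prod_{j>i}(1+zy_j).
\]
For $1\le i<k$, let $W_i$ be the sum of $\bx^\kappa\by^{-\kappa}$ over $\kappa_1>\dots>\kappa_i=\kappa_{i+1}>\dots>\kappa_k\ge0$, and put $W_0=0$.
Summing over $\kappa_i$ telescopes to give
\[
(y_i-x_i)\Sigma_k=
\begin{cases}
x_iW_i-y_iW_{i-1}&i<k,\\
y_k\Sigma_{k-1}-y_kW_{k-1}&i=k.
\end{cases}
\]
Therefore
\begin{equation}\label{eq:walls}
\Sigma_k\sum_i(y_i-x_i)\pi_i=\sum_{i<k}(x_i\pi_i-y_{i+1}\pi_{i+1})W_i+\pi_k\,y_k\Sigma_{k-1}.
\end{equation}

The difference $x_i\pi_i-y_{i+1}\pi_{i+1}$ is $x_i-y_{i+1}$ times a polynomial in the variables with other indices.
The series $W_i$ is symmetric in $x_i,x_{i+1}$ and in $y_i,y_{i+1}$.
Up to factors with these two symmetries,
\[
\frac{\Omega_k\,e(x_i)e(x_{i+1})}{(x_i\oplus y_i)(x_{i+1}\oplus y_{i+1})}
\quad\text{equals}\quad
(x_i\oplus y_{i+1})(1+\beta x_{i+1})(1+\beta y_i).
\]
So Lemma~\ref{l:two} shows that the term of~\eqref{eq:walls} containing $W_i$ contributes zero to~\eqref{eq:eigen}.

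For the last term of~\eqref{eq:walls}, take the constant term in $y_k$ first.
The variable $y_k$ does not occur in $\Omega_k$, $\pi_k$ or $\Sigma_{k-1}$.
For any power series $f$,
\[
\CT_{y}\frac{y\,f(y)}{x\oplus y}=\frac{f(\bar x)}{1+\beta x}.
\]
Since $F(\bar x_k,x_k)=1$, row $k$ disappears.
What remains is the expression defining $P_{k-1}$, with test series replaced by
\[
g'=\frac{\pi_k\,e(x_k)}{1+\beta x_k}\;g|_{y_k=\bar x_k}\prod_{j<k}\frac{1+\beta y_j}{y_j-\bar x_k}.
\]
As $g$ is alternating in $\by$, the denominators $y_j-\bar x_k$ divide $g|_{y_k=\bar x_k}$.
So the coefficients of $g'$ in $x_k$ and $z$ are test series in $k-1$ pairs of variables.
Alternating first over $x_1,\dots,x_{k-1}$ and applying the inductive hypothesis proves~\eqref{eq:eigen}.

The elementary symmetric polynomials generate all symmetric polynomials.
Hence, for every polynomial $f(\bx,\by)$ that is symmetric in each set of variables,
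\[
P_k(g_0f)\equiv f(\bx,\bx)\,P_k(g_0)\equiv0\pmod{\cS[[\bx]]},
\]
where the second congruence is Theorem~\ref{t:ct}.
Every test series is $g_0f$ for a power series $f$ with these symmetries.
The map $P_k$ lowers total degree by at most $k(k+1)/2$, so we may sum over the homogeneous components of $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Consider the polynomial in $\by$
\[
Q(\bx,\by)=\prod_{i>j}(1+\beta x_i)(1+\beta y_j)\prod_{i<j}(x_i\oplus y_j)\prod_{i=k}^1e(x_i)F(y_i,x_i).
\]
Choose $m$ larger than its degree in each $y_j$, and let $\eta=((k-1)m,\dots,m,0)$.
For the test series $g=\Alt_\by(\by^\eta)\prod_{i,j}(x_i\oplus y_j)$ we have
\[
P_k(g)=\bigl\langle\Sigma_k\Alt_\by(\by^\eta)\,Q\bigr\rangle .
\]
The operation $f\mapsto\CT_\by(\Sigma_kf)$ keeps the monomials of $f$ whose exponents in $\by$ strictly decrease, and then sets $\by=\bx$.
It keeps every monomial of $\by^\eta Q$, and none arising from the other permutations of $\eta$.
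Since $Q(\bx,\bx)$ is symmetric,
\[
P_k(g)=\Alt_\bx(\bx^\eta)\prod_i(1+\beta x_i)^{k-1}e(x_i)\prod_{i<j}(x_i\oplus x_j)\cdot F(x_k)\cdots F(x_1).
\]
The scalar factor is nonzero, and $(H/\cS)[[\bx]]$ is a free $\Bbbk[[\bx]]$--module.
Proposition~\ref{p:test} therefore gives
\begin{equation}\label{eq:span}
F(x_k)\cdots F(x_1)\in\cS[[\bx]]\qquad\text{for all $k$ and $n$.}
\end{equation}

Now fix $w$.
Only finitely many $\mu$ have $a^X_w(\mu)\ne0$.
Take $n$ large enough that $H$ contains $u_w$ and all of the corresponding $u_{w_\mu}$.
Writing $[u_v]$ for the coefficient of $u_v$, consider the linear functional
\[
[u_w]-\sum_\mu\beta^{|\mu|-\ell(w)}a^X_w(\mu)\,[u_{w_\mu}]
\]
on $H$.
By Lemma~\ref{l:grass}, it annihilates every $S_\lambda$.
By~\eqref{eq:span}, it annihilates $F(x_k)\cdots F(x_1)$ for all $k$.
That is,
\[
G^X_w=\sum_\mu\beta^{|\mu|-\ell(w)}a^X_w(\mu)\,G^X_{w_\mu},
\]
and~\eqref{eq:grass} completes the proof.
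\end{proof}

\section{Applications}\label{s:applications}

For strict partitions $\mu\subseteq\nu$, there is an explicit signed permutation $w$ with $G^C_w=GQ_{\nu/\mu}$ \cite[Thm.~1.5]{AHHP}.
There is likewise a signed permutation $v$ with $G^B_v=GP_{\nu/\mu}$~\cite{Ma}.
Theorem~\ref{t:main} then gives the following, whose first identity is~\cite[Conj.~6.1]{AHHP}.

\begin{corollary}
With $w$ and $v$ as above,
\[
GQ_{\nu/\mu}=\sum_\lambda\beta^{|\lambda|-|\nu/\mu|}a^C_w(\lambda)\,GQ_\lambda,\qquad
GP_{\nu/\mu}=\sum_\lambda\beta^{|\lambda|-|\nu/\mu|}a^B_v(\lambda)\,GP_\lambda .
\]
\end{corollary}

If every letter in a reduced word for $v$ exceeds $\lambda_1$, then $G^C_{w_\lambda v}=GQ_\lambda\cdot G^C_v$~\cite[\S3]{AHHP}.

\begin{corollary}
For such $\lambda$ and $v$,
\[
GQ_\lambda\cdot G^C_v=\sum_\nu\beta^{|\nu|-|\lambda|-\ell(v)}a^C_{w_\lambda v}(\nu)\,GQ_\nu .
\]
\end{corollary}

As shown in~\cite[\S3]{AHHP}, one can choose $v$ so that $G^C_v$ is any of the functions $GS_\mu$ considered there.
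One can also arrange that $G^C_v=GQ_{\tau(a,b)}$, where $\tau(a,b)=(b+a-1,b+a-3,\dots,b-a+1)$ is a trapezoid.
This proves the remaining conjectures of~\cite[\S6]{AHHP}.
The case $a=1$ is Arroyo's form~\cite{Ar} of the Buch--Ravikumar Pieri rule.

Finally, we describe the coproduct coefficients, whose positivity was proved in~\cite{Ma}.

\begin{corollary}
The coefficient of $GQ_\mu\otimes GQ_\lambda$ in the coproduct of $GQ_\nu$ is $\beta^{|\lambda|+|\mu|-|\nu|}$ times the number of Type C strict decomposition tableaux of shape $\mu$ whose Hecke product $w$ satisfies $w\circ w_\lambda=w_\nu$.
The same holds for $GP$, using tableaux of Type B or of Type D.
\end{corollary}

\begin{proof}
Evaluate $G^X_{w_\nu}$ on the union of two sets of variables.
By Theorem~\ref{t:main}, in Type C the result is the coefficient of $u_{w_\nu}$ in
\[
\sum_{\mu,v}(GQ_\mu\otimes G^C_v)\,S_\mu u_v .
\]
Only Grassmannian $v$ contribute, so~\eqref{eq:grass} gives the claim.
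The other types are identical.
\end{proof}

\section{Concluding Remarks}\label{s:final}

\subsection{}
Theorem~\ref{t:main} implies that there is a weight preserving bijection from the unimodal factorizations of~\cite{AHHP} to pairs consisting of a strict decomposition tableau and a semistandard shifted set-valued tableau of the same shape.
Our argument does not construct one.
By~\cite[\S7.2]{AHHP}, such a bijection should not be expected to come from a letter-by-letter extension of Kra\'skiewicz insertion.

\subsection{}
We do not obtain a rule for $GQ_\lambda\cdot GQ_\mu$ when neither shape is a trapezoid.
That product is a coefficient of $\prod_iF(x_i)\otimes F(x_i)$ in $H\otimes H$, but Lemma~\ref{l:two} fails for $F(y,x)\otimes F(y,x)$.
Indeed, take $\beta=0$ and $n=1$ in Type C.
The coefficient of $u_0u_1u_0\otimes u_0u_1u_0$ in the bracket of that lemma is then a nonzero symmetric multiple of $(x_1-y_2)/(x_1+y_2)$, whose double alternation is nonzero.
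A rule for general products remains open.

\end{document}
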